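# Amann–Zehnder type results and critical groups for singular, degenerate and mixed quasilinear elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Amann–Zehnder theorem for gradient systems driven by $p_i$-Laplace or $p_i$-area operators, for all exponents $1<p_i<\infty$ and all area parameters, with and without resonance. This settles the singular and mixed cases left open in Borgia's thesis. We show that one of the two usual resonance conditions is insufficient exactly when a $p$-area operator with $p>2$ is present, and we find the optimal growth rate that replaces it. The main tool is an estimate of critical groups by Morse indices, which we prove also at nontrivial solutions.

## 1. Amann–Zehnder type results

Amann and Zehnder [2] showed that an asymptotically linear Dirichlet problem $-\Delta u=g(u)$ with $g(0)=0$, nonresonant at infinity, has a nontrivial solution when an eigenvalue of $-\Delta$ separates the slopes of $g$ at zero and at infinity. Following the Morse-theoretic approach of Lazer and Solimini [22], Cingolani, Degiovanni and Vannella [12] extended this to a single $p$-Laplace or $p$-area equation, for every $p>1$ (see also [10]).

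Systems of two equations were treated by Borgia, Cingolani and Vannella [6] and in Borgia's thesis [4, Theorems 3.1.1–3.1.3]. There the exponents satisfy $2\le p,q<N$, both equations have the same area parameter $a$, and one resonant case requires $a=0$. The thesis leaves the singular and mixed cases open. It also asks for the critical groups when an exponent is below $2$ or the area parameters differ, a question repeated in [5].

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain. For $\ell\ge1$, $1<p_i<\infty$ and $a_i\ge0$, we consider

$$
\begin{cases}
-\operatorname{div}\big((a_i+|\nabla u_i|^2)^{\frac{p_i-2}{2}}\nabla u_i\big)=\partial_iG(u_1,\dots,u_\ell)&\text{in }\Omega,\\
u_i=0&\text{on }\partial\Omega,
\end{cases}
\qquad i=1,\dots,\ell. \tag{1.1}
$$

Its weak solutions $z=(u_1,\dots,u_\ell)$ are the critical points in $X=\prod_iW_0^{1,p_i}(\Omega)$ of

$$
J(z)=E(z)-\int_\Omega G(z),\qquad E(z)=\sum_i\int_\Omega\Psi_i(\nabla u_i),\qquad \Psi_i(\xi)=\frac{(a_i+|\xi|^2)^{p_i/2}-a_i^{p_i/2}}{p_i}.
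$$

We call the index $i$ *singular* if $a_i=0$ and $p_i<2$, *degenerate* if $a_i=0$ and $p_i>2$, and *regular* otherwise.

For $s\in\mathbb R^\ell$ and $t>0$ put

$$
\varrho(s)=\sum_i|s_i|^{p_i},\qquad \delta_ts=(t^{1/p_i}s_i)_i,\qquad \Lambda=\sum_i\frac{s_i}{p_i}\partial_i,\qquad K=G-\Lambda G.
$$

Fix an even function $F\in C^1(\mathbb R^\ell)$ with $F\ge0$, $F\not\equiv0$ and $F(\delta_ts)=tF(s)$. Examples are $\varrho$, the potential of de Thélin [17], and the function used in [4, 6],

$$
F(s)=\frac{|s_1|^{p_1}}{p_1}+\frac{|s_2|^{p_2}}{p_2}+\frac{|s_1|^\alpha|s_2|^\beta s_1s_2}{(\alpha+1)(\beta+1)},\qquad \alpha,\beta>0,\quad\frac{\alpha+1}{p_1}+\frac{\beta+1}{p_2}=1. \tag{1.2}
$$

Our assumptions on $G\in C^1(\mathbb R^\ell)$ are:

* **(G1)** $\nabla G(0)=0$, and there is $\bar\lambda\in\mathbb R$ such that $\partial_iG-\bar\lambda\,\partial_iF=o(\varrho^{1-1/p_i})$ as $|s|\to\infty$, for every $i$;
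* **(G2)** $G$ is of class $C^2$ near $0$.

To describe the problem at infinity, set

$$
\Phi(z)=\sum_i\frac1{p_i}\int_\Omega|\nabla u_i|^{p_i},\qquad\mathcal F(z)=\int_\Omega F(z),\qquad\Sigma=\{\mathcal F=1\}.
$$

A number $\lambda$ is an *eigenvalue* if $\Phi'(z)=\lambda\mathcal F'(z)$ for some $z\ne0$. Writing $\operatorname{ind}$ for the $\mathbb Z_2$-cohomological index [18], put $\lambda_0=-\infty$ and

$$
\lambda_k=\inf\Big\{\max_A\Phi:\ A\subset\Sigma\text{ compact and symmetric},\ \operatorname{ind}A\ge k\Big\},\qquad k\ge1.
$$

To describe the problem at zero, let $\mu_1\le\mu_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$. For nonsingular $i$ let $\kappa_i=a_i^{(p_i-2)/2}$, with $\kappa_i=1$ if $p_i=2$. Consider the symmetric matrices

$$
M_j=\mu_j\operatorname{diag}(\kappa_i)-G''(0),\qquad j\ge1,
$$

with the rows and columns of singular indices deleted. Let $m_0$ and $m_0^*$ be the total numbers, possibly infinite, of negative and of nonpositive eigenvalues of all the $M_j$, counted with multiplicity. In the setting of [4] these are the indices used there (see Corollary 5.6).

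Finally, let

$$
\theta=\max\big(\{0\}\cup\{1-2/p_i:\ a_i>0\}\big)\in[0,1),
$$

and consider the conditions

$$
(b_-)\quad\lim_{|s|\to\infty}K(s)=-\infty,\qquad\qquad(b_+^\theta)\quad\lim_{|s|\to\infty}\frac{K(s)}{\varrho(s)^\theta}=+\infty.
$$

**Theorem 1.1.** *Let $1<p_i<\infty$ and $a_i\ge0$, and assume (G1) and (G2). Let $m_\infty\ge0$ be an integer for which one of the following holds:*

1. *$\bar\lambda$ is not an eigenvalue and $\lambda_{m_\infty}<\bar\lambda<\lambda_{m_\infty+1}$;*
2. *$(b_-)$ holds and $\lambda_{m_\infty}<\bar\lambda\le\lambda_{m_\infty+1}$;*
3. *$(b_+^\theta)$ holds and $\lambda_{m_\infty}\le\bar\lambda<\lambda_{m_\infty+1}$.*

*If $m_\infty\notin[m_0,m_0^*]$, then (1.1) has a nontrivial weak solution.*

This contains the three theorems of [4] mentioned above. When $\theta=0$, condition $(b_+^\theta)$ is the condition $(b_+)$ of [4, 12], namely $K\to+\infty$. The case $\theta>0$ of the third alternative is excluded in both works, and [12, Remark 1.4] explains why the geometry is then unclear. The next result shows that $(b_+)$ does not suffice in that case and that our rate is optimal.

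**Theorem 1.2.** *Let $\theta>0$, and number the equations so that $a_1>0$ and $\theta=1-2/p_1$. Suppose that every minimizer of $\Phi$ on $\Sigma$ has nonzero first component. This holds for $F=|s_1|^{p_1}$ and for (1.2). Then there is $G$ satisfying (G1) and (G2), with*

$$
\bar\lambda=\lambda_1,\qquad m_0=m_0^*=0,\qquad\lim_{|s|\to\infty}K/\varrho^\theta\in(0,\infty),
$$

*for which (1.1) has only the trivial solution.*

We now turn to the critical groups $C_k(J,\bar z)=H^k(J^c,J^c\setminus\{\bar z\})$. Here $c=J(\bar z)$, $J^c=\{J\le c\}$, and $H^*$ is Alexander–Spanier cohomology over $\mathbb Z_2$. In place of (G1) we only assume:

* **(G0)** $|\partial_iG(s)|\le C(1+\sum_j|s_j|^{r_j})^{1-1/r_i}$ with $p_i<r_i<p_i^*$, where $p_i^*=\infty$ if $p_i\ge N$. If $\ell=2$ and $p_1,p_2<N$, the critical exponents $r_i=p_i^*$ are also allowed.

Note that (G1) implies (G0) with $r_i=\sigma p_i$ and $1<\sigma<N/(N-1)$.

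By Lemma 4.1, a critical point $\bar z=(\bar u_i)$ belongs to $Y=\{z\in C^1(\overline\Omega)^\ell:z|_{\partial\Omega}=0\}$. Suppose that $G$ is $C^2$ near $\bar z(\overline\Omega)$. Put $Z_i=\emptyset$ for regular $i$, and $Z_i=\{x\in\overline\Omega:\nabla\bar u_i(x)=0\}$ otherwise. For degenerate $i$ put

$$
D_i=\{x\in Z_i:\ x\in\partial\Omega\ \text{ or }\ \partial_iG(\bar z(x))=0\},
$$

and put $D_i=\emptyset$ otherwise. With $A_i=\Psi_i''(\nabla\bar u_i)$ off $Z_i$, define

$$
Q(w)=\sum_i\int_{\Omega\setminus Z_i}A_i[\nabla w_i]^2-\int_\Omega G''(\bar z)[w]^2.
$$

We use two domains for $Q$.

* $\mathcal H$ consists of the $w\in L^2(\Omega)^\ell$ such that $\eta w_i\in W_0^{1,1}(\Omega)$ for all $\eta\in C_c^\infty(\mathbb R^N\setminus D_i)$, the integrals in $Q(w)$ are finite, and $\nabla w_i=0$ a.e. on $Z_i$ for singular $i$.
* $\mathcal D\subset\mathcal H$ consists of the $w\in Y$ such that $\nabla w_i=0$ near $Z_i$ for singular $i$.

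Let $m(\bar z)$ be the supremum of the dimensions of the subspaces of $\mathcal D$ on which $Q$ is negative definite. Let $m^*(\bar z)$ be the same supremum over the subspaces of $\mathcal H$ on which $Q\le0$. If all indices are regular, then $\mathcal H=H_0^1(\Omega)^\ell$ and these are the usual Morse index and large Morse index.

The following condition is void when no index is degenerate.

* **(H)** For every $x\in\overline\Omega$, the principal submatrix of $G''(\bar z(x))$ with indices $\{i:x\in D_i\}$ is empty or negative definite.

**Theorem 1.3.** *Assume (G0). Let $\bar z$ be a critical point of $J$, and let $G$ be $C^2$ near $\bar z(\overline\Omega)$.*

*(a) If $\bar z$ is isolated, then $C_k(J,\bar z)=0$ for $k<m(\bar z)$.*

*(b) If (H) holds, then $m^*(\bar z)<\infty$. If moreover $\bar z$ is isolated, then $C_k(J,\bar z)=0$ for $k>m^*(\bar z)$.*

*(c) Suppose that (H) holds and that $Q$ is negative definite on a subspace of $\mathcal H\cap X$ of dimension $m^*(\bar z)$. Then $\bar z$ is isolated, $C_{m^*(\bar z)}(J,\bar z)\cong\mathbb Z_2$, and all other critical groups vanish.*

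*If no index is degenerate, the hypotheses of (c) hold whenever $Q$ has trivial kernel in $\mathcal H$.*

For area operators with exponents above $2$, such estimates are due to Cingolani and Vannella [13] for one equation, and to Carmona, Cingolani, Martínez-Aparicio and Vannella [9] for systems with equal area parameters. For one equation, [12] treats the regular case completely and proves the upper bound in the singular case, while Lancelotti [21] gives the lower bound in the degenerate case. For the $p$-Laplacian, Aftalion and Pacella [1] treat positive radial solutions. Cingolani, Degiovanni and Sciunzi [11] treat positive nonlinearities, and sign-changing ones in balls and annuli.

Theorem 1.3 requires neither positivity nor symmetry. For instance, it computes the critical groups of every solution of $-\Delta_pu=g(u)$, $1<p<2$, whose linearization has trivial kernel.

Part (c) is false without (H), as Remark 5.7 shows. We do not know whether (b) holds without (H), or whether $\mathcal D$ can be replaced by $\mathcal H$ in (a). Neither question affects Theorem 1.1, since at the origin the estimate is unconditional.

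The paper is organized as follows. Section 2 proves compactness and Section 3 recalls the linking argument. Section 4 contains the regularity results, and Section 5 proves Theorem 1.3. Theorems 1.1 and 1.2 are proved in Section 6.

## 2. The CPS condition

In this section we assume (G1). We write $R=G-\bar\lambda F$ and $\hat z=(u_i/p_i)_i$. Each operator $-\operatorname{div}\nabla\Psi_i(\nabla\,\cdot)$, and in particular each $-\Delta_{p_i}$, is of class $(S)_+$ [4, Lemma 1.2.1].

The functions

$$
\Psi_i(\xi)-\frac{|\xi|^{p_i}}{p_i}\qquad\text{and}\qquad\Psi_i(\xi)-\frac{\nabla\Psi_i(\xi)\cdot\xi}{p_i}
$$

are bounded if $a_i=0$ or $p_i\le2$. Otherwise they lie between $0$ and $C(1+|\xi|^{p_i-2})$. By Hölder's inequality,

$$
-C\le E(z)-\Phi(z)\le C(1+\Phi(z)^\theta), \tag{2.1}
$$

$$
-C\le E(z)-\langle E'(z),\hat z\rangle\le C(1+\Phi(z)^\theta). \tag{2.2}
$$

The next lemma refines [4, Lemma 3.5.5].

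**Lemma 2.1.** *(i) As $|s|\to\infty$ we have $R=o(\varrho)$. Moreover $(b_-)$ implies $R\to-\infty$, and $(b_+^\theta)$ implies $R/\varrho^\theta\to+\infty$.*

*(ii) Let $\Gamma$ be continuous, with $\Gamma/\varrho^\vartheta\to+\infty$ at infinity for some $\vartheta\ge0$. If $t_n\to\infty$ and $y_n\to y\not\equiv0$ a.e., then $t_n^{-\vartheta}\int_\Omega\Gamma(\delta_{t_n}y_n)\to+\infty$.*

*Proof.* (i) By (G1), $\frac d{dt}R(\delta_ts)=t^{-1}(\Lambda R)(\delta_ts)\to0$ as $t\to\infty$, uniformly on $\{\varrho=1\}$. Hence $R=o(\varrho)$. Since $\Lambda F=F$, we have $\frac d{dt}[R(\delta_ts)/t]=-K(\delta_ts)/t^2$. Therefore

$$
R(s)=\int_1^\infty K(\delta_ts)\,\frac{dt}{t^2},
$$

which gives both implications.

(ii) The functions $t_n^{-\vartheta}\Gamma(\delta_{t_n}y_n)$ are uniformly bounded below and tend to $+\infty$ a.e. on $\{y\ne0\}$. Apply Fatou's lemma. ∎

**Proposition 2.2.** *Suppose that $\bar\lambda$ is not an eigenvalue, or that $(b_-)$ or $(b_+^\theta)$ holds. Then $J$ satisfies the CPS condition: if $J(z_n)$ is bounded and $(1+\|z_n\|)J'(z_n)\to0$, then $(z_n)$ has a convergent subsequence.*

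*Proof.* By the $(S)_+$ property and subcritical growth, it suffices to bound $(z_n)$. Suppose that $t_n=\Phi(z_n)\to\infty$, and put $y_n=\delta_{1/t_n}z_n$, so that $\Phi(y_n)=1$. For every $\varepsilon>0$,

$$
\big|\nabla\Psi_i(\xi)-|\xi|^{p_i-2}\xi\big|\le\varepsilon|\xi|^{p_i-1}+C_\varepsilon,\qquad|\partial_iR|\le\varepsilon\varrho^{1-1/p_i}+C_\varepsilon.
$$

Dividing the $i$-th component of $J'(z_n)$ by $t_n^{1-1/p_i}$, we get $\Phi'(y_n)-\bar\lambda\mathcal F'(y_n)\to0$. By the $(S)_+$ property, a subsequence converges in $X$ and a.e. to some $y$ with $\Phi(y)=1$ and $\Phi'(y)=\bar\lambda\mathcal F'(y)$. Thus $\bar\lambda$ is an eigenvalue.

Since $J(z_n)-\langle J'(z_n),\hat z_n\rangle$ is bounded, (2.2) gives

$$
-C\le\int_\Omega K(\delta_{t_n}y_n)\le C(1+t_n^\theta).
$$

By Lemma 2.1(ii), the left inequality contradicts $(b_-)$ and the right one contradicts $(b_+^\theta)$. ∎

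## 3. Cohomological linking

The following statement combines [4, Theorems 3.3.3 and 3.3.4] (see also [6, 10, 16]). The set $D$ of the first of these theorems is taken to be a ball containing $S$.

**Theorem 3.1.** *Let $f\in C^1(X)$ be bounded on bounded sets, satisfy the CPS condition, and have finitely many critical points. Let $S$ and $A$ be disjoint symmetric sets, with $S$ bounded and $0\in A$. Suppose that*

$$
\operatorname{ind}S=\operatorname{ind}(X\setminus A)=m<\infty,\qquad\sup_Sf<\inf_Af,
$$

*where $\sup_\emptyset f=-\infty$. Then $C_m(f,z)\ne0$ for some critical point $z$.*

**Lemma 3.2.** *The $\lambda_k$ with $k\ge1$ are finite, $\lambda_1=\min_\Sigma\Phi>0$, and $\lambda_k\to\infty$. If $0<\lambda\le\lambda_{m+1}$, then $\operatorname{ind}\{\Phi<\lambda\mathcal F\}\le m$.*

*Proof.* Take $z_1,\dots,z_k\in\Sigma$ with disjoint supports. The map $\xi\mapsto\sum_j\operatorname{sgn}(\xi_j)\,\delta_{\xi_j^2}z_j$ is odd and continuous from $S^{k-1}$ to $\Sigma$, so $\lambda_k<\infty$. The claim on $\lambda_1$ follows by the direct method. Each set $\Sigma\cap\{\Phi\le\lambda\}$ is compact in $L^1(\Omega)^\ell\setminus\{0\}$ and so has finite index. Hence $\lambda_k\to\infty$.

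The odd map $z\mapsto\delta_{1/\mathcal F(z)}z$ sends $\{\Phi<\lambda\mathcal F\}$ into the open subset $\Sigma\cap\{\Phi<\lambda\}$ of the $C^1$ manifold $\Sigma$. The index of such an open set is the supremum of the indices of its compact symmetric subsets (see [16]). Indeed, on its quotient by $\pm1$, Alexander–Spanier and singular cohomology agree, and a nonzero class is detected by a compact cycle. These compact subsets have index at most $m$, by the definition of $\lambda_{m+1}$. ∎

## 4. Regularity results

We use two classical scalar estimates. Let $u\in W_0^{1,p_i}(\Omega)$ solve $-\operatorname{div}\nabla\Psi_i(\nabla u)=f$. A bound for $f$ in $L^\gamma$, $\gamma>N$, gives a bound for $u$ in $L^\infty$ [20]. A bound for $f$ in $L^\infty$ gives a bound for $u$ in some $C^{1,\alpha}(\overline\Omega)$ [23, Theorem 1]. Both estimates are uniform for bounded $a_i$.

The first lemma is the usual iteration (compare [19] and [4, Chapter 2]). We include it because $p_i\ge N$ is allowed.

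**Lemma 4.1.** *Let $z_n$ solve (1.1) with potentials $G_n$ that satisfy (G0) with the same constants. If $(z_n)$ is relatively compact in $\prod_iL^{r_i}(\Omega)$, then it is bounded in some $C^{1,\alpha}(\overline\Omega)^\ell$.*

*Proof.* We omit the index $n$. The functions $\omega=1+\sum_i|u_i|^{r_i}$ are equi-integrable. Fix $\gamma>0$. For $k>1$ put

$$
\omega_k=\min(\omega,k),\qquad h_i=\min(|u_i|^{r_i},k)^{\gamma/r_i},\qquad I=\int_\Omega\omega\,\omega_k^\gamma<\infty.
$$

Test the $i$-th equation with $u_ih_i^{p_i}$, and use

$$
\nabla\Psi_i(\xi)\cdot\xi\ge|\xi|^{p_i}-a_i^{p_i/2}. \tag{4.1}
$$

The Sobolev and Hölder inequalities give, for every $L>1$,

$$
\|u_ih_i\|_{r_i}^{p_i}\le C\int_\Omega\omega\,\omega_k^{\gamma p_i/r_i}\le C_L+C\Big(\int_{\{\omega>L\}}\omega\Big)^{1-p_i/r_i}I^{p_i/r_i}.
$$

Also $I\le C(1+\sum_i\|u_ih_i\|_{r_i}^{r_i})$. Taking $L$ large, we bound $I$ independently of $k$ and $n$. Thus the right-hand sides of (1.1) are bounded in every $L^\gamma$ with $\gamma<\infty$, and the scalar estimates apply. ∎

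The second lemma is a uniform version of an estimate of Damascelli and Sciunzi [15].

**Lemma 4.2.** *Let $p>2$, and let $u\in W_0^{1,p}(\Omega)$ solve $-\Delta_pu=f$. Suppose that $\|f\|_{W^{1,\infty}(\Omega)}\le L$ and that $|f|\ge1/L$ in a ball $B\Subset\Omega$. Then*

$$
|\{x\in B:|\nabla u|<\tau\}|\le C\tau^{p-1}\qquad\text{for all }\tau>0,
$$

*where $C$ depends only on $p,\Omega,B$ and $L$.*

*Proof.* Let $u^\varepsilon\in W_0^{1,p}(\Omega)$ solve $-\operatorname{div}(\mu^{p-2}\nabla u^\varepsilon)=f$, where $\mu=(\varepsilon+|\nabla u^\varepsilon|^2)^{1/2}$ and $0<\varepsilon\le1$. These functions are bounded in $C^{1,\alpha}$, converge to $u$ in $C^1$, and belong to $W^{2,2}_{\rm loc}$.

The matrix $A$ of the linearized equation satisfies $\mu^{p-2}\le A\le(p-1)\mu^{p-2}\le C$, and $v_j=\partial_ju^\varepsilon$ solves $-\operatorname{div}(A\nabla v_j)=\partial_jf$. Take a cutoff $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $B$. Testing with $\eta^2v_j$ gives $\int\eta^2A[\nabla v_j]^2\le C$. Testing with $\eta^2\max(-\tau,\min(v_j,\tau))$ then gives

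$$
\int_{\{|v_j|<\tau\}}\eta^2A[\nabla v_j]^2\le\tau\int\big(\eta^2|\partial_jf|+2\eta|A\nabla v_j||\nabla\eta|\big)\le C\tau.
$$

On $B\cap\{\mu<\tau\}$ we have

$$
L^{-2}\le f^2=(\operatorname{tr}AD^2u^\varepsilon)^2\le C\tau^{p-2}\sum_jA[\nabla v_j]^2.
$$

Integrate over this set and let $\varepsilon\to0$, using Fatou's lemma. ∎

## 5. Critical groups estimates

Throughout this section, $G$ and $\bar z$ are as in Theorem 1.3, and $c=J(\bar z)$.

### 5.1. Truncation and a descent map

We first reduce to the case $G\in C_c^2(\mathbb R^\ell)$. Take a cutoff $\chi$ equal to $1$ near $\bar z(\overline\Omega)$ and compactly supported where $G$ is $C^2$. For $0\le\tau\le1$, let $J_\tau$ be the functional with potential $(1-\tau)G+\tau\chi G$.

By Lemma 4.1, critical points of functionals $J_{\tau_n}$ that converge to $\bar z$ in $X$ also converge in $Y$. They are then eventually critical for every $J_\tau$. So if $\bar z$ is isolated for one $J_\tau$, it is the only critical point of all of them in a small closed ball.

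The $J_\tau$ satisfy the Palais–Smale condition in such a ball. For subcritical growth this follows from the $(S)_+$ property. For critical growth, $J_\tau'$ is of class $(S)_+$ on balls whose radius depends only on $N$, the exponents and the constant in (G0) ([7]; [4, Theorem 1.1.2]).

Moreover $\tau\mapsto J_\tau$ is continuous in the $C^1$ norm on the ball. Under these conditions the critical groups at $\bar z$ do not depend on $\tau$ [14, Theorem 5.2]. Hence **we assume $G\in C_c^2(\mathbb R^\ell)$ in the proof of Theorem 1.3.**

Let $\phi_1,\dots,\phi_d\in C_c^\infty(\Omega)^\ell$ be linearly independent, where $d=0$ is allowed. Put

$$
Pz=\Big(\int_\Omega\phi_j\cdot(z-\bar z)\Big)_j\in\mathbb R^d.
$$

Choose $\Theta(s)=M\sqrt{1+|s|^2}$ with $M$ so large that $\tilde G=G+\Theta$ is convex. For $z\in X$, let $Tz$ be the minimizer on $\{y\in X:Py=Pz\}$ of the strictly convex and coercive functional

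$$
J_z(y)=E(y)+\int_\Omega\big[\Theta(y)-\tilde G(z)-\nabla\tilde G(z)\cdot(y-z)\big].
$$

Set $h(\tau,z)=(1-\tau)z+\tau Tz$ for $0\le\tau\le1$.

This is the standard descent step for a difference of convex functions. A related operator is used for the $p$-Laplacian in [3]. Here it lets us pass from $X$ to $Y$, in the spirit of [8].

**Lemma 5.1.**

*(i) $J(h(\tau,z))\le J(z)$, with strict inequality if $\tau>0$ and $Tz\ne z$.*

*(ii) $Tz=z$ if and only if $J'(z)\in\operatorname{span}\{\phi_j\}$.*

*(iii) $T$ maps each set $\{|Pz|\le L\}$ into a bounded subset of some $C^{1,\alpha}(\overline\Omega)^\ell$. It is continuous from the $L^1$ topology to $Y$.*

*Proof.* (i) follows from $J\le J_z$, $J_z(z)=J(z)$ and the strict convexity of $J_z$.

The point $y=Tz$ is characterized by $Py=Pz$ and

$$
E'(y)=\nabla\tilde G(z)-\nabla\Theta(y)+\sum_j\beta_j\phi_j \tag{5.1}
$$

for some $\beta\in\mathbb R^d$. This gives (ii).

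Fix $v_1,\dots,v_d\in X$ biorthogonal to the $\phi_j$, and let $|Pz|\le L$. The gradients $\nabla\tilde G$ and $\nabla\Theta$ are bounded. Comparison with $\bar z+\sum_j(Pz)_jv_j$ therefore bounds $Tz$ in $X$. Testing (5.1) with $v_j$ then bounds $\beta$. So the right-hand side of (5.1) is bounded in $L^\infty$, and $Tz$ is bounded in $C^{1,\alpha}$.

If $z_n\to z$ in $L^1$, every limit point of $(Tz_n)$ in $Y$ satisfies the characterization of $Tz$. This proves continuity. ∎

### 5.2. The lower bound

*Proof of Theorem 1.3(a).* Take $d=0$ in Lemma 5.1. The homotopy $h$ preserves $J^c$, $J^c\setminus\{\bar z\}$ and $Y$, and it is continuous in the topologies of both $X$ and $Y$. Thus $T$ is a homotopy inverse of the inclusion of $(J^c\cap Y,(J^c\cap Y)\setminus\{\bar z\})$ in $(J^c,J^c\setminus\{\bar z\})$. We may therefore compute the critical groups in $Y$.

Let $Q$ be negative definite on $V\subset\mathcal D$, with $1\le n=\dim V<\infty$. Write $Y=V\oplus Y'$ with $Y'$ closed. For singular $i$, the gradients of the $i$-th components of $V$ are supported where $|\nabla\bar u_i|$ is bounded away from zero. So near $\bar z$ in $Y$, the second derivatives of $J$ along $V$ exist and are continuous.

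Hence there are open balls $B_r\subset V$ and $O\subset Y'$, centered at $0$, with the following property. For $y\in O$, the function $v\mapsto J(\bar z+v+y)$ is strictly concave on $\overline{B_r}$ and attains its maximum at a point $\xi(y)\in B_r$. The map $\xi$ is continuous and $\xi(0)=0$.

Let $S^n=V\cup\{\infty\}$, and define

$$
A=(S^n\times O)\setminus\{(v,y):v\in B_r,\ J(\bar z+v+y)>c\},\qquad A'=\{(v,y)\in A:v\ne\xi(y)\}.
$$

By excision, $C_k(J,\bar z)\cong H^k(A,A\setminus\{0\})$.

For an open set $U\subset O$, let $A_U$ and $A'_U$ be the parts of $A$ and $A'$ lying over $U$. By concavity, the motion $v\mapsto\xi(y)+(v-\xi(y))/(1-\tau)$ deforms $A'_U$ within itself onto $\{\infty\}\times U$. Thus the projection $A'_U\to U$ is a homotopy equivalence.

The projection $A_U\to U$ is closed and surjective. Its fibre over $y$ is $S^n$ if it contains $\xi(y)$, and is contractible otherwise. So all fibres have trivial reduced cohomology in degrees below $n$. By the Vietoris–Begle theorem [24, Theorem 6.9.15], this projection induces isomorphisms in those degrees. It follows that

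$$
H^k(A_U,A'_U)=0\qquad\text{for }k<n.
$$

Apply this with $U=O$ and with $U=O\setminus\{0\}$. Since $A\setminus\{0\}$ is the union of the open sets $A_{O\setminus\{0\}}$ and $A'$, excision gives

$$
H^k(A,A')=H^k(A\setminus\{0\},A')=0\qquad\text{for }k<n.
$$

The exact sequence of the triple $(A,A\setminus\{0\},A')$ now gives $C_k(J,\bar z)=0$ for $k<n$. ∎

### 5.3. Compactness of second-order quotients

We assume (H) in this subsection and the next. We use the elementary fact that the eigenvalues of both matrices

$$
\int_0^12(1-\tau)\Psi_i''(\xi+\tau(\xi'-\xi))\,d\tau,\qquad\int_0^1\Psi_i''(\xi+\tau(\xi'-\xi))\,d\tau \tag{5.2}
$$

are comparable to $(a_i+|\xi|^2+|\xi'|^2)^{(p_i-2)/2}$, with constants depending only on $p_i$. When $\xi=\xi'$, their product with $\xi'-\xi$ is understood to be zero.

**Lemma 5.2.** *There is $\nu>0$ with the following property. Let $w_n$ and $q_n$ be given in one of two ways.*

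*(A) $w_n\in\mathcal H$, $\|w_n\|_2=1$ and $q_n=Q(w_n)$.*

*(B) The points $z_n\ne z_n'$ tend to $\bar z$ in $Y$, the functions $f_n=E'(z_n)$ are bounded in $W^{1,\infty}(\Omega)^\ell$, and*

$$
w_n=\frac{z_n'-z_n}{\|z_n'-z_n\|_2},\qquad q_n=2\,\frac{J(z_n')-J(z_n)-\langle J'(z_n),z_n'-z_n\rangle}{\|z_n'-z_n\|_2^2}.
$$

*If $q=\limsup q_n<\infty$, then a subsequence of $(w_n)$ converges weakly in $L^2$ to some $w\in\mathcal H$, and*

$$
Q(w)+\nu(1-\|w\|_2^2)\le q. \tag{5.3}
$$

*In particular, $q\le0$ implies $w\ne0$ and $Q(w)\le0$.*

*Proof.* In case (B), Taylor's formula gives

$$
q_n=\sum_i\int_\Omega A_{n,i}[\nabla w_{n,i}]^2-\int_\Omega H_n[w_n]^2.
$$

Here $A_{n,i}$ is the first matrix in (5.2), with $\xi=\nabla u_{n,i}$ and $\xi'=\nabla u'_{n,i}$. We have $H_n\to H:=G''(\bar z)$ uniformly, and $A_{n,i}\to A_i$ uniformly on compact subsets of $\overline\Omega\setminus Z_i$. In case (A) the same formula holds with $z_n=\bar z$, $H_n=H$ and $A_{n,i}=A_i$, the gradient integrands being zero on $Z_i$.

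In both cases the gradient integrals are bounded, and $f_n=E'(z_n)\to\nabla G(\bar z)$ uniformly. Pass to a subsequence with $w_n\rightharpoonup w$ in $L^2$.

*Step 1: regular and singular indices.* The sequence $w_{n,i}$ is bounded in $H_0^1$, so it converges strongly in $L^2$. If $i$ is singular, then $\int_{Z_i}|\nabla w_{n,i}|^2\to0$. In case (A) this integral is zero, and in case (B) the lower bound for $A_{n,i}$ tends to infinity uniformly on $Z_i$. Thus $\nabla w_i=0$ a.e. on $Z_i$.

*Step 2: degenerate indices.* We show that $w_{n,i}$ converges strongly in $L^2$ near every $x\in\overline\Omega\setminus D_i$. In this step we omit the index $i$.

If $x\notin Z$, then $w_n$ is bounded in $H^1$ near $x$, and the claim is clear. It follows that

$$
|\nabla u_n|\,w_n^2\quad\text{is equi-integrable on }\Omega. \tag{5.4}
$$

Indeed, $w_n$ converges in $L^2$ on $\{|\nabla\bar u|\ge\varepsilon\}$, and the complement contributes at most $2\varepsilon$ for large $n$.

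Now let $x\in Z\setminus D$. Choose a ball $B\Subset\Omega\setminus D$ around $x$ on which $f_n$ has a fixed sign and $|f_n|\ge c_0>0$ for large $n$. By Lemma 4.2, $|\nabla u_n|^{2-p}$ is bounded in $L^\gamma(B)$ for some $\gamma>1$. Since $\int|\nabla u_n|^{p-2}|\nabla w_n|^2\le C$, Hölder's inequality bounds $w_n$ in $W^{1,2\gamma/(\gamma+1)}(B)$. So $w_n\to w$ in measure on $B$.

Take a cutoff $\eta\in C_c^\infty(B)$ equal to $1$ near $x$, and put $y_n=(|w_n|-L)_+$. Test $-\Delta_pu_n=f_n$ with $\eta y_n^2$, first truncating $y_n$ from above if necessary. This gives

$$
c_0\int\eta y_n^2\le C\int|\nabla u_n|^{p-1}y_n^2+2\Big(\int_B|\nabla u_n|^{p-2}|\nabla w_n|^2\Big)^{1/2}\Big(\int|\nabla u_n|^py_n^2\Big)^{1/2}.
$$

By (5.4) and $|\{|w_n|>L\}|\le L^{-2}$, the right-hand side tends to $0$ as $L\to\infty$, uniformly in $n$. Thus $w_n^2$ is equi-integrable near $x$, and Vitali's theorem proves the claim.

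*Step 3: conclusion.* The local Sobolev bounds above, and lower semicontinuity on compact subsets of $\overline\Omega\setminus Z_i$, give $w\in\mathcal H$ and

$$
\int_{\Omega\setminus Z_i}A_i[\nabla w_i]^2\le\liminf_n\int_\Omega A_{n,i}[\nabla w_{n,i}]^2.
$$

Let $\zeta_n=w_n-w$. Then

$$
\int H_n[w_n]^2=\int H[w]^2+\int H[\zeta_n]^2+o(1),\qquad\|\zeta_n\|_2^2\to1-\|w\|_2^2.
$$

Each $x\in\overline\Omega$ has a neighbourhood with two properties. By (H), the submatrix of $H$ with indices $\{i:x\in D_i\}$ is uniformly negative definite there. By Steps 1 and 2, the other components of $\zeta_n$ tend to zero in $L^2$ there. These neighbourhoods can be chosen depending only on $\bar z$. A finite partition subordinate to them gives $\nu>0$ with

$$
\int H[\zeta_n]^2\le-\nu\|\zeta_n\|_2^2+o(1),
$$

and (5.3) follows. ∎

**Lemma 5.3.** *The number $d=m^*(\bar z)$ is finite. There are linearly independent $\phi_1,\dots,\phi_d\in C_c^\infty(\Omega)^\ell$ such that $Q(w)>0$ for every $w\in\mathcal H\setminus\{0\}$ that is $L^2$-orthogonal to all of them.*

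*Proof.* Define inductively

$$
\sigma_j=\inf\{Q(w):w\in\mathcal H,\ \|w\|_2=1,\ w\perp e_1,\dots,e_{j-1}\}.
$$

If $\sigma_j\le0$, apply (5.3) to a minimizing sequence. Since $Q(w)\ge\sigma_j\|w\|_2^2$, we get $(\nu-\sigma_j)(1-\|w\|_2^2)\le0$. So the infimum is attained at some $e_j$, and $Q(e_j,\cdot)=\sigma_j(e_j,\cdot)_{L^2}$ on $\mathcal H$.

We must have $\sigma_{d+1}>0$ after finitely many steps. Otherwise $e_j\rightharpoonup0$ and $Q(e_j)\le0$, contrary to Lemma 5.2. Now $Q\le0$ on $\operatorname{span}\{e_1,\dots,e_d\}$, and $Q$ is positive definite on its orthogonal complement. Hence $d=m^*(\bar z)$.

Let $\phi_j^n\in C_c^\infty(\Omega)^\ell$ tend to $e_j$ in $L^2$. If the conclusion failed for all large $n$, there would be unit vectors $w_n\perp\phi_1^n,\dots,\phi_d^n$ with $Q(w_n)\le0$. Lemma 5.2 would give $w\ne0$, orthogonal to all $e_j$, with $Q(w)\le0$. This is impossible. ∎

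From now on, $P$ and $T$ are defined with these $\phi_j$.

**Lemma 5.4.** *There is $r>0$ such that, with $U=\{z\in X:\|z-\bar z\|_{L^1}\le r\}$, every fixed point $z\in U$ of $T$ is the unique minimizer of $J$ on $\{z'\in U:Pz'=Pz\}$.*

*Proof.* We first prove the assertion with $U$ replaced by a small ball $U_0$ of $Y$ centered at $\bar z$. If it fails, there are $z_n\ne z_n'$ tending to $\bar z$ in $Y$, with

$$
Tz_n=z_n,\qquad Pz_n'=Pz_n,\qquad J(z_n')\le J(z_n).
$$

By (5.1), $E'(z_n)=\nabla G(z_n)+\sum_j\beta_{n,j}\phi_j$ with $\beta_n$ bounded. So $E'(z_n)$ is bounded in $W^{1,\infty}$, and $\langle J'(z_n),z_n'-z_n\rangle=0$. Lemma 5.2(B) gives $w\ne0$, orthogonal to the $\phi_j$, with $Q(w)\le0$. This contradicts Lemma 5.3.

Since $T\bar z=\bar z$, Lemma 5.1(iii) lets us choose $r$ with $T(U)\subset U_0$. For $z$ and $z'$ as in the statement we then have $J(z')\ge J(Tz')\ge J(z)$. Equality throughout forces $z'=Tz'=z$. ∎

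### 5.4. The upper bound and the exact computation

The next proposition takes the place of the finite-dimensional reductions of [12, 13, 21]. It does not require $J$ to be convex along the fibres of $P$.

**Proposition 5.5.** *For small $\varepsilon>0$, let $A=\{z\in U\cap J^c:|Pz|\le\varepsilon\}$ and $B=P(A)\subset\mathbb R^d$. Then*

$$
C_k(J,\bar z)\cong H^k(B,B\setminus\{0\})\qquad\text{for all }k.
$$

*Proof.* By Lemma 5.4, $A\cap P^{-1}(0)=\{\bar z\}$. The functional $J$ is coercive and weakly lower semicontinuous, and $X$ embeds compactly in $L^1$. So for small $\varepsilon$ the set $A$ does not meet $\{\|z-\bar z\|_{L^1}=r\}$. As $h$ preserves $P$ and does not increase $J$, it follows that $h([0,1]\times A)\subset A$.

The closure $\mathcal C$ of $T(A)$ is a compact subset of $A$, with $T(\mathcal C)\subset\mathcal C$ and $P(\mathcal C)=B$. For $\xi\in B$, a minimizer of $J$ on $\mathcal C\cap P^{-1}(\xi)$ is a fixed point of $T$. By Lemma 5.4 it is the only fixed point in $A\cap P^{-1}(\xi)$. Call it $\psi(\xi)$. The fixed points in $A$ form a compact set, so $\psi$ is a homeomorphism from $B$ onto that set.

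Let $z\in\mathcal C$. The sequence $J(T^jz)$ decreases, so any limit point $y$ of $(T^jz)$ satisfies $J(Ty)=J(y)$. Hence $y=\psi(Pz)$.

The function $g(z)=J(z)-J(\psi(Pz))$ is continuous and nonnegative on $\mathcal C$, and it vanishes only where $z=\psi(Pz)$. By Dini's theorem, $g\circ T^j\to0$ uniformly on $\mathcal C$. By compactness, $T^j\to\psi\circ P$ uniformly on $\mathcal C$, and therefore on $A$.

Define $\mathfrak h:[0,\infty]\times A\to A$ by

$$
\mathfrak h(j+\tau,z)=h(\tau,T^jz)\quad(j=0,1,\dots;\ 0\le\tau\le1),\qquad\mathfrak h(\infty,z)=\psi(Pz).
$$

This is a deformation retraction onto $\psi(B)$. It preserves $P$, and so it preserves $A\setminus\{\bar z\}$. Since $A$ is a neighbourhood of $\bar z$ in $J^c$, the result follows by excision. ∎

*Proof of Theorem 1.3(b).* Finiteness was shown in Lemma 5.3. If $d=0$, then $B$ is a point. If $d\ge1$, every open subset of $\mathbb R^d$ has trivial cohomology in degrees $\ge d$. By tautness [24, §6.6], so does every subset. Hence $H^k(B,B\setminus\{0\})=0$ for $k>d$. ∎

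*Proof of Theorem 1.3(c).* Let $Q$ be negative definite on $V\subset\mathcal H\cap X$, with $\dim V=d$. For $v\in V$ and $0<t\le1$, the bounds on (5.2) give

$$
0\le\frac{\Psi_i(\nabla\bar u_i+t\nabla v_i)-\Psi_i(\nabla\bar u_i)-t\nabla\Psi_i(\nabla\bar u_i)\cdot\nabla v_i}{t^2}\le C\big(1_{\Omega\setminus Z_i}A_i[\nabla v_i]^2+|\nabla v_i|^{p_i}\big).
$$

By dominated convergence, $J(\bar z+v)=c+\frac12Q(v)+o(\|v\|^2)$ on the finite-dimensional space $V$. So $\bar z+v\in A$ for small $v\in V$.

By Lemma 5.3, the linear map $v\mapsto P(\bar z+v)$ is injective on $V$, hence onto $\mathbb R^d$. Thus $B$ is a neighbourhood of $0$, and Proposition 5.5 gives the stated groups.

It remains to show that $\bar z$ is isolated. Otherwise there are critical points $y_n\ne\bar z$ converging to $\bar z$, in $Y$ by Lemma 4.1. Label $\{z_n,z_n'\}=\{\bar z,y_n\}$ so that $J(z_n')\le J(z_n)$. Lemma 5.2(B) gives $w\ne0$ with $Q(w)\le0$. Subtracting the two equations, we have for $v\in V$

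$$
\sum_i\int_\Omega\bar A_{n,i}\nabla w_{n,i}\cdot\nabla v_i=\int_\Omega\bar H_nw_n\cdot v,
$$

where $\bar A_{n,i}$ is the second matrix in (5.2) and $\bar H_n\to G''(\bar z)$ uniformly.

We can pass to the limit in the regular terms, and in the other terms on $\{|\nabla\bar u_i|\ge\varepsilon\}$. By the Cauchy–Schwarz inequality, the square of each remaining part is at most

$$
C\int_{\{|\nabla\bar u_i|<\varepsilon\}}\bar A_{n,i}[\nabla v_i]^2.
$$

For degenerate $i$ and large $n$, this is $O(\varepsilon^{p_i-2})$. For singular $i$, it is at most $C\int_{\{0<|\nabla\bar u_i|<\varepsilon\}}A_i[\nabla v_i]^2$. Both bounds tend to zero with $\varepsilon$.

Hence $Q(w,v)=0$ for all $v\in V$. Then $w\notin V$ and $Q\le0$ on $V\oplus\mathbb Rw$, contrary to $d=m^*(\bar z)$. This proves (c).

Finally, suppose that no index is degenerate and that $Q$ has trivial kernel. Then $\sigma_1,\dots,\sigma_d<0$ in the proof of Lemma 5.3. The singular components of the $e_j$ lie in $H_0^1\subset W_0^{1,p_i}$, and the regular ones can be approximated in $H_0^1$ by test functions. This produces the subspace required in (c). ∎

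### 5.5. Critical groups at zero

**Corollary 5.6.** *Assume (G0), (G2) and $\nabla G(0)=0$. Then $m(0)=m_0$ and $m^*(0)=m_0^*$. If $0$ is an isolated critical point, then $C_k(J,0)=0$ for all $k\notin[m_0,m_0^*]$.*

*Proof.* At $\bar z=0$, the $i$-th factor of $\mathcal H$ is $H_0^1$, $\{0\}$ or $L^2$, according as $i$ is regular, singular or degenerate. Expanding $w=\sum_j\xi_j\varphi_j$ in orthonormal Dirichlet eigenfunctions gives

$$
Q(w)=\sum_jM_j[\xi_j]^2.
$$

So $Q$ is diagonal in an orthonormal basis contained in $\mathcal D\subset X$. This identifies the two indices. When all $p_i\ge2$, it also shows that they may be computed on $X$, as in [4].

If (H) fails, then $G''(0)[\xi]^2\ge0$ for some $\xi\ne0$ supported on the degenerate indices. Then $M_j[\xi]^2\le0$ for every $j$, so $m_0^*=\infty$ and there is no upper bound to prove. The rest is Theorem 1.3. ∎

**Remark 5.7.** In Theorem 1.3(c), "negative definite" in (H) cannot be weakened to "negative semidefinite". Take $\ell=1$, $a_1=0$, $p=p_1>2$, and let $\Omega$ be the unit ball. For $\gamma>p/(p-2)$, the function $\bar u=1-|x|^\gamma$ solves

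$$
-\Delta_p\bar u=c_0(1-\bar u)^\beta,\qquad c_0>0,\quad\beta=p-1-p/\gamma>1.
$$

Let $G'(s)=c_0(1-s)_+^\beta+(s-1)_+^{\beta'}$ with $1<\beta'<\beta$. Then $G''(\bar u)$ vanishes at $x=0$ and is negative elsewhere, so $m^*(\bar u)=0$. But for $\varphi\in C_c^\infty(\Omega)$ with $\varphi(0)>0$,

$$
J\big(\bar u+\varepsilon^\gamma\varphi(\cdot/\varepsilon)\big)-J(\bar u)=c_1\varepsilon^{N+\gamma(\beta+1)}-c_2\varepsilon^{N+\gamma(\beta'+1)},\qquad c_2>0.
$$

This is negative for small $\varepsilon$. So $\bar u$ is not a local minimum, and $C_0(J,\bar u)=0$.

## 6. Geometry of $J$ and proof of the main results

*Proof of Theorem 1.1.* Write $m=m_\infty$. By Lemma 2.1(i) and Poincaré's inequality, for every $\varepsilon>0$,

$$
\Big|\int_\Omega R(z)\Big|\le\varepsilon\Phi(z)+C_\varepsilon. \tag{6.1}
$$

We first choose $\lambda\in(0,\lambda_{m+1}]$ so that $J$ is bounded below on $X_+=\{\Phi\ge\lambda\mathcal F\}$.

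If $\bar\lambda<\lambda_{m+1}$, take $\max(\bar\lambda,0)<\lambda<\lambda_{m+1}$. On $X_+$ we have $\Phi-\bar\lambda\mathcal F\ge(1-\max(\bar\lambda,0)/\lambda)\Phi$, and the bound follows from (2.1) and (6.1).

If $\bar\lambda=\lambda_{m+1}$, then $(b_-)$ holds, so $R$ is bounded above. By (2.1), we may take $\lambda=\bar\lambda$.

Next we find a compact symmetric set $S$ with $\operatorname{ind}S\ge m$ and $\sup_SJ<\inf_{X_+}J$. If $m=0$, take $S=\emptyset$. Otherwise choose compact symmetric sets $A_n\subset\Sigma$ with $\operatorname{ind}A_n\ge m$ and $\max_{A_n}\Phi\le\lambda_m+1/n$. For any $y_n\in A_n$, (2.1) gives

$$
J(\delta_ny_n)\le n(\lambda_m-\bar\lambda)+Cn^\theta-\int_\Omega R(\delta_ny_n).
$$

If $\lambda_m<\bar\lambda$, the right-hand side tends to $-\infty$ by (6.1). If $\lambda_m=\bar\lambda$, then $(b_+^\theta)$ holds. Every subsequence of $(y_n)$ has a further subsequence converging a.e. to some $y$ with $\mathcal F(y)=1$. By Lemma 2.1, the right-hand side again tends to $-\infty$. So $S=\delta_nA_n$ works for large $n$.

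In particular $S\subset X\setminus X_+$, and Lemma 3.2 gives $\operatorname{ind}S=\operatorname{ind}(X\setminus X_+)=m$. If $0$ were the only critical point, Proposition 2.2 and Theorem 3.1 would give $C_m(J,0)\ne0$. This contradicts Corollary 5.6. ∎

*Proof of Theorem 1.2.* The hypothesis on minimizers is obvious for $F=|s_1|^{p_1}$. For (1.2), suppose that $(0,v)$ is a minimizer. Choose a test function $\varphi$ with $\int|\varphi|^\alpha\varphi\,|v|^\beta v>0$. Since $\alpha+1<p_1$, for small $\varepsilon>0$ we have

$$
(\Phi-\lambda_1\mathcal F)(\varepsilon\varphi,v)=O(\varepsilon^{p_1})-c\,\varepsilon^{\alpha+1}<0,
$$

which is impossible.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $g(r)=r^{-1}\int_0^r\chi$ and $\gamma(s)=|s|^2/(1+|s|^2)$. For $L\ge1$ define

$$
G_L=\lambda_1F\,g(\varrho/L)+\frac1L\int_0^{\varrho}\chi(r/L)\,r^{\theta-1}\,dr-\gamma.
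$$

Near the origin $G_L=-\gamma$. So (G2) holds, and $m_0=m_0^*=0$. For $\varrho\ge2L$,

$$
G_L=\lambda_1F+\frac{\varrho^\theta}{L\theta}-c_L\frac F\varrho-\gamma+c_L'
$$

with constants $c_L$ and $c_L'$. Hence (G1) holds with $\bar\lambda=\lambda_1$, and $K/\varrho^\theta\to(1-\theta)/(L\theta)>0$.

Since $g$ and $rg'(r)$ are bounded, $|\partial_iG_L|\le C(1+\varrho)^{1-1/p_i}$ with $C$ independent of $L$. Since $\Lambda\gamma\ge0$, every solution $z$ of (1.1) with $G=G_L$ satisfies

$$
\langle E'(z),\hat z\rangle=\int_\Omega(\Lambda G_L)(z)\le\int_\Omega\chi\Big(\frac{\varrho(z)}L\Big)\Big(\lambda_1F(z)+\frac{\varrho(z)^\theta}L\Big). \tag{6.2}
$$

Suppose that there are nontrivial solutions $z_L$ along a sequence $L\to\infty$, and put $t_L=\Phi(z_L)$. If a subsequence of $(t_L)$ were bounded, Lemma 4.1 would bound the corresponding $z_L$ in $L^\infty$. The right-hand side of (6.2) would then vanish for large $L$, forcing $z_L=0$. Thus $t_L\to\infty$.

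As $a_1>0$ and $p_1>2$, there is $c_0>0$ with

$$
\nabla\Psi_1(\xi)\cdot\xi\ge|\xi|^{p_1}+p_1c_0|\xi|^{p_1-2}-C.
$$

Insert this in (6.2), together with (4.1) for the other indices. With $y_L=\delta_{1/t_L}z_L$ we obtain

$$
t_L\big(1-\lambda_1\mathcal F(y_L)\big)+c_0\,t_L^\theta\int_\Omega|\nabla y_{L,1}|^{p_1-2}\le C+\frac CL\,t_L^\theta.
$$

Both terms on the left are nonnegative, because $\lambda_1\mathcal F(y_L)\le\Phi(y_L)=1$. Therefore $\lambda_1\mathcal F(y_L)\to1$, and $\nabla y_{L,1}\to0$ in measure.

A weak limit point $y$ of $(y_L)$ thus satisfies $y_1=0$ and $\Phi(y)\le1=\lambda_1\mathcal F(y)$. Then $\delta_{\lambda_1}y$ minimizes $\Phi$ on $\Sigma$ and has zero first component, contrary to the hypothesis. So $G=G_L$ has the required properties for all large $L$. ∎
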